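\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Legendrian contact homology without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
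We define the Chekanov-Eliashberg algebra of any closed spin Legendrian in any closed circle-fibered contact manifold, and prove that it is a Legendrian isotopy invariant up to stable isomorphism. The base need not be monotone, and the Lagrangian projection need not be embedded. As an application we distinguish infinitely many Legendrian lifts of monotone tori in del Pezzo surfaces of minimal Chern number one or two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Legendrian contact homology goes back to Chekanov \cite{Ch} and Eliashberg-Givental-Hofer \cite{EGH}. It is the homology of a free differential graded algebra (dga) on the Reeb chords of a Legendrian. It was constructed by Ekholm-Etnyre-Sullivan \cite{EES} for contactizations of exact symplectic manifolds, and by Sabloff \cite{Sa} for knots in circle bundles over surfaces. Our setting is a \emph{circle-fibered} contact manifold $(Z,\alpha)$. This is a principal circle bundle $p:Z\to Y$ over a closed symplectic manifold $(Y,\omega)$, with $d\alpha=p^*\omega$, whose fibers are Reeb orbits of period one.

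Blakey-Chanda-Sun-Woodward \cite[Theorem 1.1]{BCSW2} define homology groups $HE(\Lambda)$ for a closed spin Legendrian $\Lambda\subset Z$, and prove their invariance, when the pair is \emph{tame}. Tameness requires $Y$ to be monotone with minimal Chern number at least three, and $p(\Lambda)$ to be embedded. Kuwagaki-Petr-Shende \cite{KPS} allow immersed projections and monotone bases of minimal Chern number at least two. The recent Rabinowitz theory of Bae-Kang-Kim \cite{BKK} also assumes monotonicity. These hypotheses serve to exclude, by an index count, the breaking of disks along closed Reeb orbits. We show that Legendrian contact homology exists and is invariant without them.

\begin{theorem}\label{main}
Let $Z$ be a circle-fibered contact manifold over any closed symplectic manifold, and let $\Lambda\subset Z$ be a closed spin Legendrian. Let $R$ be $\C$, or $\C[H_1(\Lambda)]$, or any of the group rings of Section \ref{coeff}.
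\begin{enumerate}
\item If $p|_\Lambda$ has clean self-intersections, then counting holomorphic disks defines $\Z_2$-graded dgas $CE(\Lambda)$ and $CE_\circ(\Lambda)$ over $R$. Up to stable isomorphism they are independent of the almost complex structure, the perturbations and the Morse data.
\item In general, $\Lambda$ has a $C^\infty$-neighborhood in which all Legendrians with clean projection have stably isomorphic algebras.
\end{enumerate}
Hence the stable isomorphism types of $CE(\Lambda)$ and $CE_\circ(\Lambda)$ are defined for every $\Lambda$ and are invariant under Legendrian isotopy. So are their homology algebras $HE(\Lambda)$ and $HE_\circ(\Lambda)$.
\end{theorem}

Clean self-intersection holds generically, and it holds whenever $\Lambda$ covers an embedded Lagrangian. As in \cite{BCSW2}, the algebra $CE(\Lambda)$ has both Reeb generators and classical generators, and $CE_\circ(\Lambda)$ is its quotient by the latter. Two dgas are stably isomorphic if they are related by isomorphisms and by freely adjoining contractible complexes (Definition \ref{stabdef}). This is stronger than an isomorphism in homology. Invariance of this kind is known for contactizations \cite{EES}, and below any fixed action level in the setting of Dimitroglou Rizell-Sullivan \cite{DRS2}.

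We count the disks in the base, following a proposal of Akaho-Joyce \cite[Section 13]{AJ}. There a breaking along a closed orbit appears as a sphere bubble, of virtual codimension two, and the counts are provided by Fukaya's $A_\infty$ algebra of an immersed Lagrangian \cite{Fu}. The difficulty is invariance. During a Legendrian isotopy the projection gains and loses double points, so it does not move by a Hamiltonian isotopy. Akaho and Joyce conjectured that bounding cochains nevertheless transform under such isotopies, and this was proved in the monotone case in \cite{KPS}.

Our proof uses neither bifurcation analysis nor cobordisms. Given two Legendrians close to a third, possibly degenerate, one, we consider the $A_\infty$ algebra of their union. Its shortest chords contain a continuation element. From this element we build a dga, and we show that it is a stabilization of the algebra of each of the two Legendrians. The argument works in windows of action that fit between gaps in the spectrum of the degenerate Legendrian. Several ingredients have precedents. Two-copy algebras were used to compare augmentations in \cite{BC,NRSSZ}, and action windows appear in \cite{DRS1}. Thin strips were studied by Oh \cite{Oh2}. The algebraic cylinder is that of Baues-Lemaire \cite{BL}, and the triangular change of variables is modelled on \cite{Ch}.

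The invariant is computable and non-trivial outside the tame range.

\begin{theorem}\label{delpezzo}
Let $Y$ be $\CP^1\times\CP^1$ or the blow-up of $\CP^2$ at $k$ points, $3\le k\le 8$, with a monotone form whose class is primitive. The connected Legendrian lifts to $Z$ of the monotone tori of Vianna \cite{Vi} represent infinitely many Legendrian isotopy classes.
\end{theorem}

For $\CP^2$ the corresponding statement was conjectured by Dimitroglou Rizell-Golovko \cite{DRG} and proved in \cite{BCSW3}. We follow their strategy of recovering the disk potential.

Our results have the following limits. For tame pairs our algebra has the generators and the completion of \cite{BCSW2}, and it counts the same disks. However, we regularize by Kuranishi structures and not by Donaldson divisors, and we do not prove that the two regularizations agree. We also do not extend the cobordism maps of \cite{BCSW2}. What we use from the virtual theory is stated in Section \ref{counting}.

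\section{Classification of thin strips}

In this section we describe the holomorphic strips of small area between two nearby Legendrians, and show that they are regular for generic choices. Throughout, $\dim Y=2n\ge2$, the Reeb flow is $\phi_t$, and $J$ is a compatible almost complex structure on $Y$.

\subsection{Chords and polygons}

Let $\Lambda$ be a closed manifold with a Legendrian immersion into $Z$. It will be either an embedded Legendrian or the abstract disjoint union of two embedded Legendrians.

\begin{definition}
For $\ell\in\R$, the space of \emph{chords of action} $\ell$ is
\[ \cR_\ell=\{(x,y)\in\Lambda\times\Lambda \mid x=\phi_\ell(y)\}. \]
The \emph{spectrum} is $\Sigma(\Lambda)=\{\ell\mid \cR_\ell\ne\emptyset\}$. We call $\Lambda$ \emph{clean} if $\Lambda\times_Y\Lambda$ is a submanifold of $\Lambda\times\Lambda$ whose tangent spaces are the fiber products $T_x\Lambda\times_{TY}T_y\Lambda$.
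\end{definition}

Zero and negative actions are allowed. We have $\cR_\ell=\cR_{\ell+1}$, and $\Lambda\times_Y\Lambda$ is the union of the $\cR_\ell$. If $\Lambda$ is embedded then $\cR_0=\Lambda$. If $\Lambda$ is clean then the action modulo $\Z$ is locally constant on $\Lambda\times_Y\Lambda$, because $\Lambda$ is horizontal. In that case the spectrum is discrete.

\begin{lemma}\label{sard}
For any embedded $\Lambda$, the spectrum is closed, has measure zero, and contains $0$ as an isolated point.
\end{lemma}

\begin{proof}
It is closed by compactness. The point $0$ is isolated because $\Lambda$ is embedded and the Reeb field is nowhere tangent to it. Near a given chord, choose Darboux coordinates on $Y$ in which both sheets are graphical, and trivialize $Z$ so that $\alpha=dz-\zeta\,dq$. The two sheets are then the one-jets of two functions. The actions of nearby chords are, modulo $\Z$, critical values of the difference of these functions. Sard's theorem finishes the proof.
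\end{proof}

Let $\Lambda$ be clean. A \emph{polygon} is a stable $J$-holomorphic disk in $Y$ with boundary marked points $z_0,\dots,z_k$, together with a lift of its boundary to $\Lambda$ that may jump at marked points and nodes. At an \emph{input} $z_i$, $i\geq 1$, let $\ev_i\in\Lambda\times_Y\Lambda$ be the pair of limits of the lift before and after $z_i$. At the \emph{output} $z_0$, let $\ev_0$ be the pair in the opposite order. The compact space of polygons of area $E$ is denoted $\M_{k+1}(E)$.

\begin{lemma}\label{action}
If $u\in\M_{k+1}(E)$ and $\ev_i(u)\in\cR_{\ell_i}$ for $i\ge1$, then $\ev_0(u)\in\cR_{\ell_1+\dots+\ell_k+E}$.
\end{lemma}

\begin{proof}
Close up the lifted boundary by Reeb segments. The integral of $\alpha$ over the resulting loop is congruent to $E$ modulo $\Z$. The boundary arcs contribute zero, the input $z_i$ contributes $-\ell_i$, and the output contributes its action.
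\end{proof}

\begin{remark}
Suppose that $u$ has smooth domain and that the $\ell_i$ are positive. The pull-back of $\R\times Z\to Y$ is a trivial holomorphic $\C^\times$-bundle. The boundary condition and the actions prescribe the argument of a section along the boundary. Solving the Dirichlet problem gives a lift of $u$ to a punctured disk in $\R\times Z$, unique up to translation; compare \cite[Section 2.2]{BCSW2} and \cite{DR}. So our polygons are the disks of Legendrian contact homology. We will not use this correspondence.
\end{remark}

\subsection{Thin strips}\label{thinsec}

Fix an embedded Legendrian $\Lambda_*$, not necessarily clean, with underlying manifold $N$. A neighborhood of $\Lambda_*$ is strictly contactomorphic to $(U\times(-\rho,\rho),dz-\zeta\,dq)$, where $U\subset T^*N$ is a disk bundle. The map $p$ induces a local symplectomorphism $\iota:U\to Y$. After shrinking $U$, extend $\iota^*J$ to a compatible structure on $T^*N$ that is standard outside a compact set.

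Every Legendrian close to $\Lambda_*$ is the one-jet $\Lambda_f$ of a small function $f$ on $N$. Its projection is the immersion $\iota|_{L_f}$, where $L_f$ is the graph of $df$. We let $\cU\subset C^\infty(N)$ denote a small open neighborhood of zero, and write $o(1)$ for a quantity that tends to zero uniformly as $\cU$ shrinks.

\begin{definition}
Let $f_0,f_1\in\cU$, with $f=f_1-f_0$ Morse. A \emph{Floer strip} is a non-constant holomorphic map $u:\R\times[0,1]\to T^*N$ of finite area with $u(s,a)\in L_{f_a}$ for $a=0,1$. A \emph{thin strip} is a non-constant holomorphic strip in $Y$ of area at most $\max f-\min f$, with lifts of its two sides to $L_{f_0}$ and $L_{f_1}$, such that at each end the two lifts converge to a common point of $L_{f_0}\cap L_{f_1}$.
\end{definition}

\begin{lemma}\label{thin}
Floer strips and thin strips satisfy $\sup|du|=o(1)$. For $\cU$ small, $u\mapsto\iota\circ u$ is a bijection from Floer strips to thin strips.
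\end{lemma}

\begin{proof}
Both kinds of strip have area $o(1)$, and Floer strips stay in a fixed compact set by the maximum principle. If the first claim fails, there are strips $u_\nu$, with $f_0^\nu,f_1^\nu\to0$, for which $\sup|du_\nu|$ is bounded below. Apply Hofer's lemma \cite[Lemma 4.6.4]{MS} and rescale. We obtain maps on disks of a fixed radius, possibly cut off by one boundary line, with derivative at most two everywhere and equal to one at the center. The boundary lifts are uniformly Lipschitz, so on a smaller disk the boundary lies on a single embedded sheet. By elliptic estimates a subsequence converges in $C^1$ near the center. The limit is non-constant and has zero area, which is impossible.

Thus the segments $u(s,\cdot)$ are short. In particular Floer strips lie in $U$, and their images are thin strips. Conversely, let $u$ be a thin strip. Lift each segment through $\iota$, starting from the given lift at $t=0$. At $t=1$ we now have two continuous lifts of the same path under a local diffeomorphism. They agree near an end of the strip, so they agree everywhere. The lifted map is the unique Floer strip over $u$.
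\end{proof}

\subsection{Regularity}

Since $\iota$ need not be injective and $J$ is independent of $t$, we obtain regularity by perturbing the boundary condition, as in \cite{Oh1}. The key point is that solutions of the linearized equation are almost constant across the strip.

\begin{lemma}\label{slow}
There are constants $\kappa,K>0$ with the following property. Let $\xi:\R\times[0,1]\to\C^n$ be a bounded solution of
\[ \pm\partial_s\xi+i\partial_t\xi+S\xi=0 \]
with boundary values in $\R^n$, where $S$ is real-linear and $\|S\|_\infty<\kappa$. Then
\[ |\xi(s,t)-\xi(s,0)|\le K\|S\|_\infty|\xi(s,0)| \]
for all $s,t$. If $\xi(s,0)=0$ for some $s$, then $\xi\equiv0$.
\end{lemma}

\begin{proof}
After reflecting and translating $s$, we may take the plus sign and $s=0$. Extend $\xi$ to $\C/2i\Z$ by Schwarz reflection. With $G(z)=\frac\pi2\coth\frac{\pi z}2$, the Cauchy formula reads
\[ \xi(z)-\xi(0)=\frac1\pi\int\bigl(G(z-w)-G(-w)\bigr)\,\overline\partial\xi(w)\,dA(w). \]
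The kernel is bounded apart from two integrable poles. It decays at the exponential rate $\pi$ as $\operatorname{Re}w$ leaves the interval between $0$ and $\operatorname{Re}z$. Hence, for the norm $\|\xi\|=\sup e^{-|s|}|\xi(s,t)|$ and a universal constant $K_0$,
\[ \|\xi-\xi(0)\|\le K_0\|S\|_\infty\|\xi\|\le K_0\|S\|_\infty\bigl(|\xi(0)|+\|\xi-\xi(0)\|\bigr). \]
Both claims follow with $\kappa=1/(2K_0)$ and $K=2K_0$.
\end{proof}

\begin{definition}
A pair $(f_0,f_1)$ in $\cU$ is \emph{regular} if $\Lambda_{f_0}$ and $\Lambda_{f_1}$ are clean, their projections are transverse to each other, and the linearized operator of every Floer strip is surjective.
\end{definition}

\begin{proposition}\label{regular}
Let $\cU$ be small. Given finitely many $f_0\in\cU$ with $\Lambda_{f_0}$ clean, there is an $f_1\in\cU$ forming a regular pair with each of them.
\end{proposition}

\begin{proof}
By multijet transversality, choose $f_1$ so that the projection of $\Lambda_{f_1}$ is transverse to itself and to the given projections. This condition is open. Choose small disjoint balls around the critical points of all the functions $f_1-f_0$. We perturb $f_1$ by small functions $g$ that vanish on these balls. By the Sard-Smale theorem it suffices to show that the universal linearized operator is surjective at each Floer strip $u$. Write $f=f_1-f_0$.

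\smallskip\noindent\emph{Step 1: The linearized operator has the form in Lemma \ref{slow}.}
Take a parallel orthonormal frame of $TL_{f_0}$ along $u(\cdot,0)$, and transport it in the $t$-direction by a Hermitian connection. By Lemma \ref{thin}, the covariant derivative of this frame is $o(1)$. The boundary condition at $t=1$ becomes $e^{iQ(s)}\R^n$, with $Q$ real symmetric and $\|Q\|_{C^1}=o(1)$. Multiply the frame by $e^{itQ(s)}$. Then both boundary conditions are $\R^n$, and
\[ D_u=\partial_s+i\partial_t+S,\qquad \|S\|_\infty=o(1). \]
Lemma \ref{slow} applies to $\xi=\partial_su$, which is therefore nowhere zero. It also applies to any element $\eta$ of the cokernel, since $\eta$ is a decaying solution of $-\partial_s\eta+i\partial_t\eta+S^T\eta=0$ with real boundary values.

\smallskip\noindent\emph{Step 2: The boundary is embedded.}
Let $q:T^*N\to N$ be the projection, and put $\gamma(s)=q(u(s,1))$. In local coordinates let $\zeta'=\zeta-df_0(q)$. Then $\omega=dq\wedge d\zeta'$, and $\zeta'$ vanishes on $L_{f_0}$ and equals $df$ on $L_{f_1}$. Put $\xi_0=\xi(s,0)$. Since $\partial_tu=J\xi$, Step 1 gives
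\[ df_{\gamma(s)}=\int_0^1d\zeta'(J\xi)\,dt=d\zeta'(J\xi_0)+o(1)|\xi_0|,\qquad \gamma'(s)=dq(\xi_0)+o(1)|\xi_0|. \]
As $d\zeta'(\xi_0)=0$, we conclude that
\[ df(\gamma'(s))=\omega(\xi_0,J\xi_0)+o(1)|\xi_0|^2>0. \]
So $\gamma$ is an embedded path along which $f$ strictly increases. It joins two different critical points, and hence leaves the chosen balls.

\smallskip\noindent\emph{Step 3: The cokernel vanishes.}
Suppose that $\eta$ also annihilates the variations of $f_1$. Varying $f_1$ by $g$ moves the boundary condition by the vertical vector $dg$. Green's formula therefore gives
\[ \int_\R dg\bigl(dq(\eta(s,1))\bigr)\,ds=0. \]
Fix $s$ with $\gamma(s)$ outside the closed balls. By Step 2 we may take $g$ supported near $\gamma(s)$, vanishing along $\gamma$, with arbitrary normal derivative. It follows that $dq(\eta(s,1))$ is tangent to $\gamma$. That is, $\eta(s,1)=c\,\xi(s,1)$ for some $c\in\R$.

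The equations for $\xi$ and $\eta$ show that $\int_0^1\langle\eta,\xi\rangle\,dt$ is independent of $s$. It tends to zero at the ends, so it vanishes. By Lemma \ref{slow} it equals $c\,(1+o(1))|\xi(s,1)|^2$. Hence $c=0$, and Lemma \ref{slow} gives $\eta\equiv0$.
\end{proof}

\section{The Chekanov-Eliashberg algebra}

In this section we construct the algebra of a clean spin Legendrian, and compute part of it for lifts of monotone tori.

\subsection{Coefficient rings}\label{coeff}

Let $G$ be an abelian group and $R=\C[G]$. Fix a class in $H^2(Y,\Lambda;G)$, the cohomology of the mapping cone of $p|_\Lambda$. Such a class is carried along by any Legendrian isotopy. Represent it by normalized cochains
\[ \beta\in C^2(Y;G),\qquad \lambda\in C^1(\Lambda;G),\qquad d\beta=0,\qquad d\lambda=p^*\beta. \]
The difference of the two pull-backs of $\lambda$ is a cocycle on $\Lambda\times_Y\Lambda$. It defines a local system $\cE$ of free rank one $R$-modules, trivial on the diagonal. The \emph{weight} of a polygon is $\beta(u)-\lambda(\partial u)\in G\subset R^\times$. Weights multiply under gluing, and under homotopies they change by parallel transport in $\cE$ at the corners. Cohomologous cocycles give isomorphic data.

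\begin{example}
Take $G=H_1(\Lambda)$ and $\beta=0$, and let $\lambda$ evaluate as the identity on $G$. This gives the usual coefficients $\C[H_1(\Lambda)]$. If $\Pi=p(\Lambda)$ is embedded, take $G=H_2(Y,\Pi)$ and $\lambda=0$, and let $\beta$ be a relative cocycle evaluating as the identity. The weight is then the class of the disk, as in \cite{BCSW2}. We will not need to complete the group ring.
\end{example}

\subsection{Counting polygons}\label{counting}

The following result is due to Fukaya \cite[Theorem 3.14, Sections 3.3, 3.4 and 14]{Fu}, building on \cite{FOOO,AJ}. We write $|x|=\deg x-1$ modulo two.

\begin{theorem}\label{fukaya}
Let $\Lambda\to Y$ be a Lagrangian immersion of a closed spin manifold with clean self-intersections. There is a $\Z_2$-graded orientation local system $\Theta$ on $\Lambda\times_Y\Lambda$, trivial on the diagonal, and there are operations $m_{k,E}$ on $\Omega(\Lambda\times_Y\Lambda;\Theta)$, with $E$ in a discrete submonoid of $\R_{\ge0}$, such that the following hold.
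\begin{enumerate}
\item We have $m_{0,0}=0$ and $m_{1,0}=\pm d$. The sums $m_k=\sum_ET^Em_{k,E}$ are odd for the parity $|\cdot|$ and satisfy
\begin{equation}\label{ainf}
\sum_{i,j}(-1)^{|x_1|+\dots+|x_i|}m_{k-j+1}(x_1,\dots,x_i,m_j(x_{i+1},\dots,x_{i+j}),\dots,x_k)=0.
\end{equation}
\item The components of $\Lambda$ are the objects of a unital category, whose units are the constant functions $1$ on the components.
\item The structures for two sets of choices, including $J$, are related by a filtered $A_\infty$ morphism $(F_{k,E})$ with $F_{0,0}=0$ and $F_{1,0}$ a homotopy equivalence.
\end{enumerate}
\end{theorem}

We recall how these maps are defined; see also \cite{FOOOK}. For $(k,E)\ne(1,0)$ below any bound fixed in advance,
\begin{equation}\label{pullpush}
m_{k,E}(x_1,\dots,x_k)=\pm(\ev_0)_!\bigl(\ev_1^*x_1\wedge\dots\wedge\ev_k^*x_k\bigr).
\end{equation}
The push-forward uses a Kuranishi structure on $\M_{k+1}(E)$ and an arbitrarily small CF-perturbation. The remaining operations, and the maps $F_{k,E}$, are obtained from maps of this form for the spaces $\M_{k+1}(E)$ and their parametrized versions. One composes them along finitely many rooted trees and integrates over the parameters. We use three consequences of this description.

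\begin{enumerate}
\item[(F1)] All the maps respect constraints that are additive under gluing. This applies to Lemma \ref{action} and to the dimension formula in terms of the Maslov index. Likewise, the weights may be inserted into \eqref{pullpush}, alongside the orientation signs. The theorem then holds over $R$, with $\Theta\otimes\cE$ in place of $\Theta$.
\item[(F2)] Let $\Lambda=\Lambda_0\sqcup\Lambda_1$. A polygon whose corners all lie in $\Lambda_0\times_Y\Lambda_0$ has its whole boundary on $\Lambda_0$. So the operations on that summand are those of $\Lambda_0$, for the restricted choices.
\item[(F3)] At a Fredholm regular polygon with smooth domain, the Kuranishi section is transverse to zero. So for small perturbations a finite set of rigid regular polygons contributes its signed count. Similarly, suppose that a fiber $\ev_0^{-1}(x)$ consists of such regular polygons, at which $\ev_0$ is a local diffeomorphism. Then the value of $(\ev_0)_!1$ at $x$ is the signed count of the fiber.
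\end{enumerate}

For $\ell\in\R$ put $V_\ell=\Omega(\cR_\ell;\Theta\otimes\cE)$, where locally a form involves only finitely many elements of $G$. By (F1) we may regard the operations as maps
\begin{equation}\label{graded}
m_{k,E}:V_{\ell_1}\otimes\dots\otimes V_{\ell_k}\to V_{\ell_1+\dots+\ell_k+E},
\end{equation}
and likewise for the $F_{k,E}$. The action now records the area, so we omit $T$. All operations and morphisms below have the form \eqref{graded}. In particular, the action of an output is at least the sum of the actions of the inputs.

\subsection{The chain group}\label{chains}

On each $\cR_\ell$ choose a Morse-Smale pair that is standard near the critical points. Let $C_\ell$ be the Morse cochain complex with coefficients in $\Theta\otimes\cE$. It is a free $R$-module with one basis element for each critical point.

\begin{lemma}
The complex $C_\ell$ is an $R$-linear deformation retract of $V_\ell$.
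\end{lemma}

\begin{proof}
Integration over descending manifolds is a quasi-isomorphism $V_\ell\to C_\ell$ \cite{La}. Forms supported near the critical points show that it is onto. In each degree $V_\ell$ is projective, since a partition of unity makes it a summand of a finite sum of modules $\Omega(U_i)\otimes_\R R$. The kernel is thus a bounded acyclic complex of projective modules. It is contractible, and so it splits off.
\end{proof}

Homological perturbation \cite[Theorem 5.4.2]{FOOO}, \cite{FOOOc,GLS} now gives operations $m_k$ on $C=\bigoplus C_\ell$ satisfying \eqref{ainf}. It also gives filtered $A_\infty$ morphisms
\[ \mathfrak i:C\to V,\qquad \mathfrak p:V\to C, \]
with $\mathfrak i_{0,0}=\mathfrak p_{0,0}=0$ and with $\mathfrak i_{1,0},\mathfrak p_{1,0}$ the maps of the retraction. These are given by sums over trees that are finite for each $(k,E)$, so the formulas are valid over $R$ and respect \eqref{graded}.

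\begin{definition}\label{free}
Let $\cI=\cI_\bullet\sqcup\cI_\circ$ be a countable $\Z_2$-graded set. We call the elements of $\cI_\bullet$ \emph{classical} and those of $\cI_\circ$ \emph{Reeb}. Let $R\langle\!\langle\cI\rangle\!\rangle$ be the product, over $r\ge0$, of the $R$-spans of the words with exactly $r$ classical letters. Let $I^r$ be the ideal of series whose words all have at least $r$ classical letters, and let $I=I^1$. A \emph{free dga} is such an algebra with an odd square-zero derivation preserving each $I^r$. Morphisms are required to preserve each $I^r$.
\end{definition}

\subsection{The contact differential}

Let $\Lambda$ be embedded, clean and spin. Let $\cI_\bullet$ be the set of critical points on $\cR_0=\Lambda$, and let $\cI_\circ$ be the set of critical points on the $\cR_\ell$ with $\ell>0$. A generator $x$ has parity $|x|$ and action $\ell(x)$.

\begin{definition}
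Set $CE(\Lambda)=R\langle\!\langle\cI\rangle\!\rangle$ and $CE_\circ(\Lambda)=CE(\Lambda)/I$. The \emph{contact differential} is the continuous odd derivation with
\begin{equation}\label{delta}
\delta x=\sum_{k\ge0}\ \sum_{x_1,\dots,x_k\in\cI}\langle m_k(x_1,\dots,x_k),x\rangle\,x_1\cdots x_k,
\end{equation}
where $\langle\,\cdot\,,x\rangle$ denotes the coefficient of $x$.
\end{definition}

\begin{proposition}\label{square}
The pair $(CE(\Lambda),\delta)$ is a free dga.
\end{proposition}

\begin{proof}
The words in $\delta x$ have total action at most $\ell(x)$. Since the spectrum is discrete, only finitely many of them have a given number of classical letters. If $x$ is classical, then all their letters are classical, and the empty word does not occur because $m_{0,0}=0$. So $\delta$ is well defined and preserves each $I^r$.

The operations take inputs of non-negative action to outputs of non-negative action. Hence the coefficient of $x_1\cdots x_k$ in $\delta^2x$ is the coefficient of $x$ in \eqref{ainf}, which vanishes.
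\end{proof}

\subsection{Lifts of monotone tori}\label{tori}

Suppose that $Y$ is simply connected and that $c_1(Y)=\tau[\omega]$, with $[\omega]$ primitive and $\tau\ge1$. Let $\Pi\subset Y$ be a monotone Lagrangian torus of minimal Maslov number two. The areas of disks bounding $\Pi$ form the group $\frac1\tau\Z$. So a connected horizontal lift $\Lambda$ is a $\tau$-fold cover of $\Pi$, its spectrum is $\frac1\tau\Z$, and each non-empty $\cR_\ell$ is a copy of $\Lambda$.

We use the translation-invariant spin structures and $R=\C[H_1(\Lambda)]$. The deck transformations are translations, so $\Theta$ and $\cE$ are trivial. Let $W_\Pi\in\C[H_1(\Pi)]$ be the disk potential, that is, the count of Maslov index two disks through a generic point, weighted by their boundary classes. All these boundaries have the same holonomy. Hence a monomial multiple $W_\Lambda$ of $W_\Pi$ lies in $R\subset\C[H_1(\Pi)]$.

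\begin{proposition}\label{potential}
The kernel of the unit map $R\to HE_\circ(\Lambda)$ is the ideal $(W_\Lambda)$.
\end{proposition}

\begin{proof}
Take $J$ generic. By (F1) the form $m_{0,E}\in V_E$ has degree $2-2\tau E$, so it vanishes unless $E=1/\tau$. For this $E$ it is a function, which is closed by \eqref{ainf} and hence constant. The polygons through a generic point are the lifts of the regular disks that define $W_\Pi$. So by (F3) the constant is $W_\Lambda$, up to a unit that we absorb into $W_\Lambda$.

The homotopy of the retraction lowers degree and so kills functions. Choose a Morse function on $\cR_{1/\tau}$ with a single minimum $\mathfrak a$. Then the transferred curvature is $m_0=W_\Lambda\mathfrak a$. There are no shorter Reeb chords, and no Morse coboundary has degree zero. Hence $\delta\mathfrak a=W_\Lambda$ in $CE_\circ(\Lambda)$, and the kernel contains $(W_\Lambda)$.

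The differential of every other generator has no constant term. So killing all the generators defines a chain map $CE_\circ(\Lambda)\to R/(W_\Lambda)$. This gives the reverse inclusion.
\end{proof}

\section{Stable isomorphisms from nearby Legendrians}

In this section we prove the two theorems of the introduction. Both parts of Theorem \ref{main} rest on one algebraic criterion, which we give first.

\subsection{Stabilizations}

\begin{definition}\label{stabdef}
Let $A$ be a free dga. Let $(P_j,d)$, $j\ge0$, be contractible $\Z_2$-graded complexes of finite free $R$-modules. The \emph{stabilization} of $A$ by $P=\bigoplus P_j$ is obtained by adjoining bases of the $P_j$ as generators, with $\delta|_P=d$. The generators in $P_0$ are classical and the others are Reeb. \emph{Stable isomorphism} is the equivalence relation generated by stabilizations and isomorphisms of free dgas.
\end{definition}

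A stable isomorphism induces one between the quotients by $I$.

\begin{lemma}\label{homology}
The inclusion of a free dga in a stabilization is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Choose contractions $h$ of the $P_j$, and extend them to a derivation $H$ vanishing on $A$. On words with $r$ letters from $P$, the operator $\delta H+H\delta$ is multiplication by $r$. For $r>0$ the homotopy $H/r$ contracts this summand. It preserves the number of classical letters, so it extends to the completion.
\end{proof}

\begin{lemma}\label{cancel}
Let $A\subset B$ be free dgas. Suppose that the generators of $B$ are those of $A$ together with bases of contractible complexes $(P_j,d)$ as in Definition \ref{stabdef}. Let $B_{<j}$ be the unital subalgebra generated by the Reeb generators of $A$ and by $P_1,\dots,P_{j-1}$. Assume that
\begin{enumerate}
\item $\delta x-dx\in(A\cap I)+I^2$ for $x\in P_0$;
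\item $\delta x-dx\in B_{<j}+I$ for $x\in P_j$ and $j\ge1$.
\end{enumerate}
Then $B$ is isomorphic to the stabilization of $A$ by $P$.
\end{lemma}

\begin{proof}
Choose $h$ with $dh+hd=\id$ on each $P_j$. Define an algebra map $\Phi$ from the stabilization to $B$ by
\[ \Phi|_A=\id,\qquad \Phi(x)=\delta(hx)+h(dx)\quad(x\in P). \]
It preserves each $I^r$. It is a chain map, because $\Phi(dx)=\delta(h\,dx)=\delta\Phi(x)$. Moreover,
\[ \Phi(x)=x+(\delta-d)(hx). \]
The associated graded algebra for the filtration by the $I^r$ is the uncompleted free algebra on the same generators. By (1) and (2), the map induced on it fixes the generators of $A$ and sends each other generator $x$ to $x$ plus a polynomial in earlier generators. Such a map is invertible. By completeness, $\Phi$ is an isomorphism.
\end{proof}

\subsection{Independence of choices}

\begin{theorem}\label{choices}
The algebras $A_0,A_1$ associated to a clean spin Legendrian for two sets of choices are stably isomorphic.
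\end{theorem}

\begin{proof}
Compose the morphism of Theorem \ref{fukaya}(3) with $\mathfrak i$ and $\mathfrak p$. This gives a filtered $A_\infty$ morphism $F$ between the two Morse models, such that $F_{0,0}=0$ and $F_{1,0}$ is a homotopy equivalence on each $C_\ell$. Dualizing as in \eqref{delta} gives a morphism of free dgas $\varphi:A_1\to A_0$ that does not increase action.

We form its mapping cylinder $B$. The generators are those of $A_0$ and $A_1$, together with a generator $\hat x$ for each generator $x$ of $A_1$. It has parity $|x|+1$, and it is classical exactly when $x$ is. Define a continuous map $\sigma:A_1\to B$, and the differential of $\hat x$, by
\[ \sigma(x)=\hat x,\qquad \sigma(ww')=\sigma(w)w'+(-1)^{|w|}\varphi(w)\sigma(w'), \]
\[ \delta\hat x=\varphi(x)-x-\sigma(\delta x). \]
The maps $\delta\sigma+\sigma\delta$ and $\varphi-\id$ are both $(\varphi,\id)$-derivations, and they agree on generators. So they are equal, and this gives $\delta^2\hat x=0$.

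Let $0=\ell_0<\ell_1<\cdots$ be the non-negative actions. To apply Lemma \ref{cancel} to $A_0\subset B$, let $P_j$ be spanned by the $x$ and $\hat x$ with $\ell(x)=\ell_j$. Let $d$ be the part of $\delta$ that maps $P_j$ linearly to itself. In a word with at least two Reeb letters, each letter has smaller action than the word. Hence (1) and (2) hold. The complex $(P_j,d)$ is the cone of an identity map, so it is contractible.

For $A_1\subset B$, let $P_j$ be spanned by the generators of $A_0$ and the $\hat x$ of action $\ell_j$. The same argument applies. Now $(P_j,d)$ is the cone of the transpose of $F_{1,0}$, and it is again contractible. Thus $B$ is isomorphic to a stabilization of each of $A_0$ and $A_1$.
\end{proof}

\subsection{Continuation elements}

Return to the setting of Section \ref{thinsec}, with $N$ spin, and write $\Sigma=\Sigma(\Lambda_*)$. By Lemma \ref{sard} there is an $\hbar>0$ with $\Sigma\cap[-2\hbar,2\hbar]=\{0\}$. Since $\Sigma$ is closed, periodic and nowhere dense, there are \emph{cut points}
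\[ c_0=-\hbar/4,\qquad c_1=\hbar/4<c_2<\cdots\to\infty,\qquad c_{j+1}-c_j\le\hbar/2, \]
that avoid $\Sigma$ and take finitely many values modulo $\Z$. Choose $\eps>0$ so that $2\eps<\rho$ and $\operatorname{dist}(c_j,\Sigma)>4\eps$ for all $j$. In particular $\eps<\hbar/16$.

Shrink $\cU$ so that Lemma \ref{thin} and Proposition \ref{regular} apply, and so that $|f|<\eps/2$ for $f\in\cU$. By compactness we may also assume that every chord between Legendrians from $\cU$ has action within $\eps$ of $\Sigma$. Then:
\begin{itemize}
\item every such action is at distance more than $3\eps$ from the cut points;
\item every chord is either \emph{short}, with $|\ell|<\eps$, or \emph{long}, with $|\ell|>\hbar$;
\item the short chords stay in $U\times(-\rho,\rho)$, and so correspond to the intersection points of the graphs.
\end{itemize}

Fix a regular pair $(f_0,f_1)$, and write $\Lambda_a=\Lambda_{f_a}$ and $L_a=L_{f_a}$. Both Legendrians carry the spin structure of $N$. We take their cochains $\lambda$ to be restrictions of one cochain on $U$ with coboundary $\iota^*\beta$. By Stokes' formula, polygons that lift to $U$ then have trivial weight.

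Apply Section \ref{counting} to $\Lambda_0\sqcup\Lambda_1$. A chord in $\Lambda_a\times_Y\Lambda_b$ has \emph{type} $ab$. It is \emph{pure} if $a=b$ and \emph{mixed} otherwise. Short pure chords lie on the diagonal and have action zero. The curvature $m_0$ is pure and has positive action, so it is long.

The \emph{$j$-th window} is the interval $(c_j,c_{j+1})$; the zeroth window contains exactly the short chords. Let $V^j_{ab}$ and $C^j_{ab}$ be the parts of $V$ and $C$ of type $ab$ with action in the $j$-th window. For $k=1,2,3$, let $\mu_k$ denote the component of $m_k$ that has one input and the output in the $j$-th window, and all other inputs short.

\begin{lemma}\label{window}
The maps $\mu_k$ satisfy the relations \eqref{ainf} with at most three inputs and with no curvature terms. The same holds for the equations of the morphism $\mathfrak i$.
\end{lemma}

\begin{proof}
Consider a term of \eqref{ainf} with output in the $j$-th window, one input $x$ in that window, and at most two further short inputs. Let $y$ be the output of the inner operation.

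If the inner operation involves $x$, then $\ell(y)\geq\ell(x)-2\eps$, and $\ell(y)$ exceeds the action of the final output by at most $2\eps$. So $y$ lies in the $j$-th window. Otherwise $\ell(y)>-2\eps$. If $y$ were long, the final output would have action greater than $\ell(x)+\hbar-2\eps$, which is outside the window. So $y$ is short, and in particular it does not come from $m_0$.

The argument for $\mathfrak i$ is the same, since $\mathfrak i_0$ is also long.
\end{proof}

\begin{proposition}\label{continuation}
For sufficiently small perturbations there are elements $e\in V^0_{01}$ and $e'\in V^0_{10}$ of even degree, with $\mu_1e=\mu_1e'=0$, such that
\[ \chi_0=\mu_2(e,e'),\qquad \chi_1=\mu_2(e',e) \]
are locally constant functions on $\Lambda_0$ and $\Lambda_1$ with values $\pm1$.
\end{proposition}

\begin{proof}
We choose the bound in \eqref{pullpush} so that it covers the operations in question.

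\smallskip\noindent\emph{Step 1: Only thin strips contribute.}
Consider a polygon with one or two inputs, whose inputs and output are short, and exactly two of whose marked points are mixed. Its area is less than $2\eps$. Each boundary node is the output of the part of the polygon that it cuts off from $z_0$. Lemma \ref{action} assigns it an action in $(-2\eps,4\eps)$, so it is short.

The mixed nodes are those that separate the two mixed marked points. A disk component with no mixed special point has no jumps, so its area is an integer. The same is true of a sphere component. All such components are therefore constant, and stability excludes them.

Thus the polygon is a chain of strips. If there is a third marked point, it lies on the side of one of the strips or on a constant triangle. The area of each strip is a difference of critical values of $f_1-f_0$, so each strip is thin. By Lemma \ref{thin} our moduli spaces are the usual spaces of broken Floer strips in $T^*N$, with the same linearized operators.

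\smallskip\noindent\emph{Step 2: The cocycles.}
All Floer strips are regular. By (F3), the complexes $(V^0_{01},\mu_1)$ and $(V^0_{10},\mu_1)$ are therefore the ordinary Floer complexes of $L_0$ and $L_1$ in $T^*N$, tensored with $R$. These Lagrangians are exact and Hamiltonian isotopic, with corresponding spin structures and gradings. So they are isomorphic in the cohomological Fukaya category of $T^*N$ \cite{Fl}, \cite[Sections 8 and 12]{Se}.

Let $e,e'$ be degree zero cocycles representing mutually inverse isomorphisms. Under the identification $HF(L_a,L_a)=H^*(L_a)$, the fact that their products are the units has the following meaning. The signed count of Floer strips with corners $e,e'$, whose boundary passes through a generic point of $L_a$, is $\pm1$.

\smallskip\noindent\emph{Step 3: The products.}
The moduli spaces defining $\chi_a$ have dimension $n$, so $\chi_a$ is a function. By Lemma \ref{window} it is closed, hence locally constant.

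By regularity the index strictly increases along a broken strip. So each piece of a broken configuration, with a boundary marked point, moves in a family of dimension at most $n-1$. Constant triangles evaluate to intersection points. Hence the fiber of $\ev_0$ over a generic point consists of unbroken regular strips at which $\ev_0$ is a local diffeomorphism. By (F3) and Step 2, the value of $\chi_a$ at that point is $\pm1$.
\end{proof}

The mixed chords are isolated points, so the retraction is trivial on them. Thus $C^0_{01}=V^0_{01}$ as complexes, and $\mathfrak i_1$ is the identity on this window. In particular $e$ is also a cocycle in $C^0_{01}$.

\begin{lemma}\label{equiv}
For every $j\ge0$, the maps
\[ \mu_2(e,\cdot):C^j_{11}\to C^j_{01},\qquad \mu_2(\cdot,e):C^j_{00}\to C^j_{01} \]
are homotopy equivalences.
\end{lemma}

\begin{proof}
We treat the first map; the second is symmetric. Begin with $V$ in place of $C$. By Lemma \ref{window}, $\mu_3$ provides homotopies
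\[ \mu_2(e',\mu_2(e,\cdot))\simeq\pm\mu_2(\chi_1,\cdot)\ \text{ on }V^j_{11},\qquad
\mu_2(e,\mu_2(e',\cdot))\simeq\pm\mu_2(\chi_0,\cdot)\ \text{ on }V^j_{01}. \]
The window contains finitely many actions, and $\mu_2(\chi_a,\cdot)$ is triangular with respect to them. Its diagonal part $m_{2,0}(\chi_a,\cdot)$ is invertible by Theorem \ref{fukaya}(2). So both composites are homotopic to isomorphisms, and $\mu_2(e,\cdot)$ is a homotopy equivalence on $V$.

The chain map $\mathfrak i_1:C^j_{ab}\to V^j_{ab}$ is also triangular, with homotopy equivalences on the diagonal. Its cone is a finite iterated extension of contractible complexes, split as modules, and so it is contractible. By Lemma \ref{window}, $\mathfrak i_1$ intertwines the two maps $\mu_2(e,\cdot)$ up to the homotopy $\mathfrak i_2(e,\cdot)$. The claim for $C$ follows.
\end{proof}

\subsection{Invariance}

\begin{theorem}\label{nearby}
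If $(f_0,f_1)$ is a regular pair, then $CE(\Lambda_0)$ and $CE(\Lambda_1)$ are stably isomorphic.
\end{theorem}

\begin{proof}
By (F2) and Theorem \ref{choices}, we may compute $A_a=CE(\Lambda_a)$ from the pure part of the structure on $\Lambda_0\sqcup\Lambda_1$.

\smallskip\noindent\emph{Step 1: A bimodule.}
Let $\cI_{01}$ be the set of generators of type $01$ with action greater than $c_0$. Let $M$ be the span of the words $w\,y\,w'$, where $w$ is a word in $A_0$, $y\in\cI_{01}$, and $w'$ is a word in $A_1$. We complete $M$ with respect to the number of classical letters in $w$ and $w'$.

Define $\delta y\in M$ by \eqref{delta}, summing over words of this form. An operation applied to consecutive letters of such a word produces a word of the same form. So the proof of Proposition \ref{square} shows that $M$ is a differential bimodule over $A_0$ and $A_1$.

\smallskip\noindent\emph{Step 2: A dga containing both algebras.}
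Let $B$ be free on the generators of $A_0$ and $A_1$, together with a generator $\hat y$ of parity $|y|+1$ for each $y\in\cI_{01}$. We declare $\hat y$ classical exactly when $y$ is short. Write $e=\sum e(y)y$, so that $e(y)=0$ unless $y$ is short and $\hat y$ is even. Define an odd continuous map $\sigma:M\to B$, and the differential of $\hat y$, by
\[ \sigma(w\,y\,w')=(-1)^{|w|}\,w\,(\hat y+e(y))\,w',\qquad \delta\hat y=-\sigma(\delta y). \]
By definition $\delta\sigma+\sigma\delta$ vanishes on each $y$. By the Leibniz rule it vanishes on all of $M$. Hence $\delta^2\hat y=\sigma(\delta^2y)=0$.

If $y$ is short, then all letters in $\delta y$ are short. The constant term of $\delta\hat y$ is $-\langle\mu_1e,y\rangle=0$. So $\delta$ preserves each $I^r$, and $B$ is a free dga containing $A_0$ and $A_1$.

\smallskip\noindent\emph{Step 3: Cancellation.}
We apply Lemma \ref{cancel} to $A_0\subset B$. Give $\hat y$ the action of $y$. Let $P_j$ be spanned by the generators of $A_1$ and the $\hat y$ that lie in the $j$-th window. Let $d$ be the part of $\delta$ that maps $P_j$ linearly to itself. Explicitly, for $x$ and $\hat y$ in $P_j$,
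\[ dx=\sum_{x'}\langle\mu_1x',x\rangle\,x',\qquad
d\hat y=-\sum_{y'}\langle\mu_1y',y\rangle\,\hat y'-\sum_{x'}\langle\mu_2(e,x'),y\rangle\,x'. \]
Thus $(P_j,d)$ is the cone of the transpose of $\mu_2(e,\cdot):C^j_{11}\to C^j_{01}$. It is contractible by Lemma \ref{equiv}.

The differential of a generator in $P_0$ consists of non-empty words in classical letters. Its one-letter words lie in $P_0$ or in $A_0$. This gives condition (1).

Now let $v\in P_j$ be a generator with $j\ge1$. Modulo $I$, the words in $\delta v$ consist of long letters. Their total action is less than $\ell(v)+\eps<c_{j+1}$, where the term $\eps$ allows for a short letter that has been replaced by its coefficient in $e$. In a word with at least two letters, each letter therefore has action less than $c_{j+1}-\hbar<c_j$. Such a word lies in $B_{<j}$, as does the empty word. A one-letter word lies in $A_0$, in an earlier window, or in $P_j$. This gives condition (2).

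Hence $B$ is isomorphic to a stabilization of $A_0$. The same argument, using $\mu_2(\cdot,e)$, shows that $B$ is isomorphic to a stabilization of $A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{square} together with Theorem \ref{choices}.

For part (2), take $\Lambda_*=\Lambda$ and choose $\cU$ as above. Let $f_0,f_0'\in\cU$ define clean Legendrians. By Proposition \ref{regular}, some $f_1\in\cU$ forms a regular pair with both. By Theorem \ref{nearby}, the algebras of $\Lambda_{f_0}$ and $\Lambda_{f_0'}$ are both stably isomorphic to that of $\Lambda_{f_1}$.

Clean Legendrians are dense. So we may assign to any $\Lambda$ the stable isomorphism type of the algebra of any sufficiently close clean Legendrian. By (2) this assignment is well defined and locally constant, and so it is constant along Legendrian isotopies. The statements for $CE_\circ$ follow by passing to the quotient by $I$, and those for homology follow from Lemma \ref{homology}.
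\end{proof}

\begin{proof}[Proof of Theorem \ref{delpezzo}]
We are in the situation of Section \ref{tori}, with $\tau=2$ or $\tau=1$. A Legendrian isotopy between two lifts identifies their first homology groups. It also preserves the translation-invariant spin structure, which is the only spin structure on the two-torus with odd Arf invariant. Reversing the orientation changes $W_\Lambda$ at most by a sign.

By Theorem \ref{main} and Proposition \ref{potential}, the isotopy therefore identifies the ideals $(W_\Lambda)$. The units of $R$ are the non-zero multiples of monomials. So the lattice area of the Newton polygon of $W_\Lambda$ is an isotopy invariant. It equals $1/\tau$ times the corresponding area for $W_\Pi$.

Vianna's tori are indexed by the infinitely many positive integer solutions $(r_1,r_2,r_3)$ of a Markov type equation with fixed coefficients $n_1,n_2,n_3$. By \cite[Section 5]{Vi}, the Newton polygon of $W_\Pi$ is the triangle spanned by the primitive generators of a complete fan whose three cones have determinants $n_ir_i^2$. Its area is $\frac12\sum n_ir_i^2$, which is unbounded.
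\end{proof}

\end{document}
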